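# A short proof of the large deviation principle for the entropy production of normal Ornstein–Uhlenbeck processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja, Chen and Xu proved a large deviation principle, with an explicit rate function, and a fluctuation theorem for the entropy production rate of a stationary Ornstein–Uhlenbeck process with normal drift. We derive both results in full from one likelihood identity and one application of the Cauchy–Schwarz inequality. The only tools from stochastic analysis are Itô's and Girsanov's formulas, and no large deviation theorem is quoted. The proof also gives the upper bounds at every finite time.

## 1. The theorem

Let $X$ be the stationary solution in $\mathbb R^d$ of
$$dX_s=AX_s\,ds+Q^{1/2}\,dB_s .$$
A prime denotes transposition. We make exactly the assumptions of [1]:

- $A$ is real, normal ($AA'=A'A$) and not symmetric.
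- Its eigenvalues $\alpha_k+i\beta_k$, $k=1,\dots,d$, listed with multiplicity, satisfy $\alpha_k<0$.
- $Q$ is symmetric positive definite and $AQ=QA$.

For $t>0$, let $P$ and $P^-$ be the laws of $(X_s)_{0\le s\le t}$ and $(X_{t-s})_{0\le s\le t}$. We suppress their dependence on $t$. The *entropy production rate* and its cumulant generating function are
$$e_p(t)=\frac1t\log\frac{dP}{dP^-},\qquad \Lambda_t(\lambda)=\frac1t\log E\,e^{\lambda t e_p(t)} .$$

Since $A$ is normal and not symmetric, some $\beta_k$ is nonzero. Put
$$m=\min_{k:\,\beta_k\ne0}\frac{\alpha_k^2}{\beta_k^2},\qquad \lambda_\pm=\frac{-1\pm\sqrt{1+m}}2,\qquad J=(\lambda_-,\lambda_+).$$
Thus $J=\{\lambda:4\lambda(1+\lambda)<m\}$, and $J$ contains $[-1,0]$. For $\lambda\in[\lambda_-,\lambda_+]$ define
$$r_k(\lambda)=\sqrt{\alpha_k^2-4\lambda(1+\lambda)\beta_k^2},\qquad \Lambda(\lambda)=-\frac12\sum_{k=1}^d\bigl(r_k(\lambda)+\alpha_k\bigr),$$
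and set $\Lambda=+\infty$ elsewhere.

The function
$$g(\ell)=\sqrt{1+\ell}\,\sum_{k=1}^d\frac{\beta_k^2}{\sqrt{\alpha_k^2-\ell\beta_k^2}},\qquad -1\le \ell<m,$$
is continuous and increases strictly from $0$ to $\infty$. So for each real $x$, the equation $g(\ell)=|x|$ has a unique solution $\ell_0(x)$. Define
$$I(x)=\frac{|x|\sqrt{1+\ell_0(x)}-x}{2}+\frac12\sum_{k=1}^d\Bigl(\sqrt{\alpha_k^2-\ell_0(x)\beta_k^2}+\alpha_k\Bigr).\tag{1}$$
This is the rate function of [1], with the cases $x\ge0$ and $x<0$ written as one formula.

**Theorem.**

**(a)** The function $I$ has compact level sets. For every closed $F\subset\mathbb R$ and every open $G\subset\mathbb R$,
$$\limsup_{t\to\infty}\frac1t\log P(e_p(t)\in F)\le-\inf_F I,\qquad \liminf_{t\to\infty}\frac1t\log P(e_p(t)\in G)\ge-\inf_G I .$$

**(b)** For every $\lambda\in\mathbb R$, $\lim_{t\to\infty}\Lambda_t(\lambda)=\Lambda(\lambda)$.

**(c)** For all real $\lambda$ and $x$, $\Lambda(\lambda)=\Lambda(-1-\lambda)$ and $I(x)=I(-x)-x$.

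**(d)** For every $t>0$, every real $\lambda$ and every closed $F\subset\mathbb R$,
$$\Lambda_t(\lambda)\le\Lambda(\lambda),\qquad P(e_p(t)\in F)\le 2e^{-t\inf_F I}.$$

Parts (a)–(c) are Theorems 2.1 and 2.3 of [1]. Part (d) is not in [1] and is a by-product of our proof.

## 2. Previous work and what is new

**Previous work.** Chen, Ge, Xiong and Xu [2] treated a planar model by a Karhunen–Loève expansion. Budhiraja, Chen and Xu [1] proved (a)–(c). Their proof uses a Wiener chaos expansion, a Fredholm determinant, Sturm–Liouville eigenvalue and eigenfunction estimates, a localization argument and the Gärtner–Ellis theorem.

There are two other approaches, both developed for other or wider classes of models.

- *Riccati equations.* Jakšić, Pillet and Shirikyan [3] proved a global large deviation principle for harmonic networks. They change the drift using the maximal solution of an algebraic Riccati equation, make Gaussian estimates of the finite-time generating function, and apply Gärtner–Ellis. This is the method closest to ours. Du Buisson and Touchette [4] compute generating functions for linear diffusions from the long-time behaviour of differential Riccati equations.
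- *Spectral theory of tilted semigroups.* Raquépas [5] obtained a local large deviation principle for a class of nonlinear diffusions. Ge [6] recently obtained a full principle for a class that includes all stable nondegenerate Ornstein–Uhlenbeck processes. His proof uses weighted Feynman–Kac spectral theory, Gärtner–Ellis, and Dirichlet eigenvalues on exhausting domains.

Zamparo and Semeraro [7] treat the discrete-time problem through quasi-Toeplitz matrices.

**What is new.** The contribution is the proof. A change of drift leaves unbounded boundary terms at times $0$ and $t$. Such terms can alter the rate function, and controlling them is a central difficulty in [3] and [7].

We start each tilted process in *its own* stationary law. The boundary factor then takes the form $h(X_0)h(X_t)$, where $h^2$ is a ratio of two probability densities. Cauchy–Schwarz bounds its mean by $1$, for all $t$ and on all of $J$.

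This one bound gives the upper large deviation bound. It also gives the law of large numbers needed for the lower bound. The underlying identity identifies $e_p(t)$ directly from its definition. We therefore need no operator spectra, Riccati theory, determinant asymptotics, mixing estimate, ergodic theorem or Gärtner–Ellis theorem. The argument uses normality, and does not replace [3–7] in their own settings.

**Borrowed ideas.** Changing the drift to cancel a quadratic functional is classical; see [8, 9] for its use in Ornstein–Uhlenbeck large deviations. Our tilted processes are instances of the driven, or effective, process of [10, 4]. Steps 3 and 4 below follow the usual proof of Cramér's theorem [11, §2.2].

**The form of Girsanov's theorem we use.** Let $W$ be the law on $C([0,t];\mathbb R^d)$ of Brownian motion with a positive initial density $p$. For any real matrix $C$, the law of the solution of $dX_s=CX_s\,ds+dB_s$ with initial density $q$ has $W$-density
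$$\frac{q(X_0)}{p(X_0)}\exp\Bigl(\int_0^t CX_s\cdot dX_s-\frac12\int_0^t|CX_s|^2ds\Bigr).\tag{2}$$
This is Girsanov's theorem for drifts of linear growth [12, Theorem 3.5.1 and Corollary 3.5.16], applied conditionally on $X_0$. There is no restriction on $C$ or $t$.

## 3. Proof of the theorem

The matrix $Q^{-1/2}$ is a polynomial in $Q$, so it commutes with $A$. Hence $Q^{-1/2}X$ solves the same equation with $Q=\mathrm{Id}$. This invertible change of coordinates commutes with time reversal, so it leaves $e_p(t)$ unchanged. We assume from now on that $Q=\mathrm{Id}$.

### Step 1. A family of stationary processes

Write $A=-R+K$, with $R$ symmetric and $K$ antisymmetric. Since $A$ is normal, $R$ and $K$ commute. In a unitary eigenbasis of $A$ they are diagonal, with entries $-\alpha_k$ and $i\beta_k$ respectively.

For $\lambda\in J$, the real symmetric matrix $R^2+4\lambda(1+\lambda)K^2$ has eigenvalues $r_k(\lambda)^2>0$. Taking its positive square root, define
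$$R_\lambda=\bigl(R^2+4\lambda(1+\lambda)K^2\bigr)^{1/2},\qquad A_\lambda=-R_\lambda+(1+2\lambda)K .$$
Then $R_0=R_{-1}=R$, $A_0=A$ and $A_{-1}=A'$. The matrix $R_\lambda$ commutes with $K$, so $A_\lambda$ is normal and stable. Moreover,
$$A_\lambda'A_\lambda=R_\lambda^2-(1+2\lambda)^2K^2=R^2-K^2=A'A,\qquad \operatorname{tr}R_\lambda=\operatorname{tr}R-2\Lambda(\lambda).\tag{3}$$

Let $P_\lambda$, with expectation $E_\lambda$, be the law on $[0,t]$ of the stationary solution of $dX_s=A_\lambda X_s\,ds+dB_s$. This is a centred Gaussian process whose one-time covariance is
$$\int_0^\infty e^{sA_\lambda}e^{sA_\lambda'}ds=\int_0^\infty e^{-2sR_\lambda}ds=(2R_\lambda)^{-1}.$$
So under $P_\lambda$ every $X_s$ has density
$$\rho_\lambda(y)=\pi^{-d/2}(\det R_\lambda)^{1/2}e^{-y\cdot R_\lambda y},$$
and $E_\lambda[X_{u+s}X_u']=e^{sA_\lambda}(2R_\lambda)^{-1}$ for $s\ge0$.

Time reversal transposes this covariance. For $\lambda=0$ the transpose is $e^{sA'}(2R)^{-1}$, which is the covariance for $\lambda=-1$. Therefore
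$$P=P_0,\qquad P^-=P_{-1}.\tag{4}$$

### Step 2. The identity and the inequality

Let $S_t=2\int_0^tKX_s\cdot dX_s$.

**Lemma.** *Let $\lambda,\nu\in J$ and $h=\sqrt{\rho_\nu/\rho_\lambda}$. Then $P_\lambda$ and $P_\nu$ are equivalent, and*
$$e^{(\lambda-\nu)S_t}\,dP_\nu=e^{t(\Lambda(\lambda)-\Lambda(\nu))}\,h(X_0)\,h(X_t)\,dP_\lambda .\tag{5}$$
*Consequently,*
$$E_\nu\, e^{(\lambda-\nu)S_t}\le e^{t(\Lambda(\lambda)-\Lambda(\nu))}.\tag{6}$$

*Proof.* Fix $W$ as in (2). Itô's formula gives
$$\log\frac{\rho_\lambda(X_t)}{\rho_\lambda(X_0)}=-2\int_0^tR_\lambda X_s\cdot dX_s-t\operatorname{tr}R_\lambda .$$
Hence
$$\int_0^tA_\lambda X_s\cdot dX_s=\Bigl(\lambda+\frac12\Bigr)S_t+\frac12\log\frac{\rho_\lambda(X_t)}{\rho_\lambda(X_0)}+\frac t2\operatorname{tr}R_\lambda .$$
Insert this in (2), with $C=A_\lambda$ and $q=\rho_\lambda$, and use both identities in (3). The result is
$$\frac{dP_\lambda}{dW}=\sqrt{\rho_\lambda(X_0)\rho_\lambda(X_t)}\;e^{\lambda S_t-t\Lambda(\lambda)}\,Z,$$
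where
$$Z=\frac1{p(X_0)}\exp\Bigl(\frac12S_t+\frac t2\operatorname{tr}R-\frac12\int_0^t|AX_s|^2ds\Bigr)$$
is positive and does not depend on $\lambda$. Dividing the formulas for $\nu$ and $\lambda$ gives (5).

Under $P_\lambda$, both $X_0$ and $X_t$ have density $\rho_\lambda$. By Cauchy–Schwarz,
$$E_\lambda\bigl[h(X_0)h(X_t)\bigr]\le\int h^2\rho_\lambda\,dy=\int\rho_\nu\,dy=1 .$$
Integrating (5) now gives (6). ∎

Take $\nu=0$ and $\lambda=-1$ in (5). Here $h=1$ and $\Lambda(-1)=\Lambda(0)=0$, so (4) gives $e^{-S_t}dP=dP^-$. That is,
$$e_p(t)=S_t/t .$$

With $\nu=0$, inequality (6) now says that $\Lambda_t\le\Lambda$ on $J$. Fatou's lemma extends this to $\lambda_\pm$, since $\Lambda$ is continuous on $[\lambda_-,\lambda_+]$. Outside that interval $\Lambda=\infty$. Thus
$$\Lambda_t(\lambda)\le\Lambda(\lambda)\qquad\text{for all }\lambda\in\mathbb R,\ t>0.\tag{7}$$

### Step 3. The rate function and the upper bound

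For $\lambda\in J$, differentiation and the identity $(1+2\lambda)^2=1+4\lambda(1+\lambda)$ give
$$\Lambda'(\lambda)=(1+2\lambda)\sum_{k=1}^d\frac{\beta_k^2}{r_k(\lambda)}=\operatorname{sgn}(1+2\lambda)\;g\bigl(4\lambda(1+\lambda)\bigr).$$
So the derivative $\Lambda'$ is an increasing bijection from $J$ onto $\mathbb R$. The solution of $\Lambda'(\lambda)=x$ is
$$\lambda_x=\frac{-1+\operatorname{sgn}(x)\sqrt{1+\ell_0(x)}}2 .$$
Comparing with (1), and using the convexity of $\Lambda$, we get
$$I(x)=\lambda_xx-\Lambda(\lambda_x)=\max_{\lambda\in J}\bigl(\lambda x-\Lambda(\lambda)\bigr).\tag{8}$$
In particular, $I$ is nonnegative and lower semicontinuous. It tends to infinity as $|x|\to\infty$, because $J$ contains numbers of both signs. Hence its level sets are compact.

Let $\bar x=\Lambda'(0)$. If $x\ge\bar x$, then $\lambda_x\ge0$, and Markov's inequality with (7) gives
$$P(S_t\ge tx)\le e^{-t\lambda_xx}\,E\,e^{\lambda_xS_t}\le e^{-tI(x)}.$$
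In the same way, $P(S_t\le tx)\le e^{-tI(x)}$ if $x\le\bar x$.

For closed $F$, apply these bounds at the smallest point of $F\cap[\bar x,\infty)$ and at the largest point of $F\cap(-\infty,\bar x]$, omitting either set if it is empty. This gives
$$P(e_p(t)\in F)\le2e^{-t\inf_FI}.$$
Together with (7), this proves (d) and the upper bound in (a).

### Step 4. The lower bound

Fix $x\in\mathbb R$ and $\delta>0$. Put $\lambda=\lambda_x$ and $\Omega_t=\{|S_t-tx|<t\delta\}$.

We first show that $P_\lambda(\Omega_t)\to1$. For small $\varepsilon>0$, apply (6) with the pair $(\nu,\lambda)$ replaced by $(\lambda,\lambda\pm\varepsilon)$. By Markov's inequality,
$$P_\lambda\bigl(\pm(S_t-tx)\ge t\delta\bigr)\le\exp\Bigl(t\bigl[\Lambda(\lambda\pm\varepsilon)-\Lambda(\lambda)\mp\varepsilon x-\varepsilon\delta\bigr]\Bigr).$$
Since $\Lambda'(\lambda)=x$, the bracket equals $o(\varepsilon)-\varepsilon\delta$. It is negative for a small fixed $\varepsilon$, which proves the claim.

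Now let $h=\sqrt{\rho_0/\rho_\lambda}$. Since $h>0$, there is a constant $c>0$, independent of $t$, with $\int_{\{h<c\}}\rho_\lambda\,dy\le\frac14$. By stationarity, $h(X_0)h(X_t)\ge c^2$ with $P_\lambda$-probability at least $\frac12$. Using (5) with $\nu=0$, and then (8), we obtain
$$P(\Omega_t)=E_\lambda\Bigl[\mathbf 1_{\Omega_t}\,e^{-\lambda S_t+t\Lambda(\lambda)}\,h(X_0)h(X_t)\Bigr]\ge c^2\,e^{-t(I(x)+|\lambda|\delta)}\Bigl(P_\lambda(\Omega_t)-\frac12\Bigr).$$
Therefore
$$\liminf_{t\to\infty}\frac1t\log P\bigl(|e_p(t)-x|<\delta\bigr)\ge-I(x)-|\lambda_x|\,\delta .\tag{9}$$

If $G$ is open and $x\in G$, then $(x-\delta,x+\delta)\subset G$ for all small $\delta$. Let $\delta\downarrow0$ and take the supremum over $x\in G$. This completes the proof of (a).

### Step 5. The limit of $\Lambda_t$ and the symmetries

By (7), part (b) will follow once we show that $\liminf_{t\to\infty}\Lambda_t(\theta)\ge\Lambda(\theta)$ for every real $\theta$.

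Take any $\lambda\in J$ and put $x=\Lambda'(\lambda)$. With $\Omega_t$ as in Step 4,
$$E\,e^{\theta S_t}\ge e^{t(\theta x-|\theta|\delta)}P(\Omega_t).$$
Apply (9), let $\delta\downarrow0$, and use (8):
$$\liminf_{t\to\infty}\Lambda_t(\theta)\ge\theta x-I(x)=\Lambda(\lambda)+(\theta-\lambda)\Lambda'(\lambda).$$
There are three cases.

- If $\theta\in J$, take $\lambda=\theta$.
- If $\theta\ge\lambda_+$, let $\lambda\uparrow\lambda_+$. Then $\Lambda(\lambda)\to\Lambda(\lambda_+)$ and $\Lambda'(\lambda)\to+\infty$. The lower limit is therefore at least $\Lambda(\lambda_+)$ when $\theta=\lambda_+$, and is $+\infty$ when $\theta>\lambda_+$.
- If $\theta\le\lambda_-$, let $\lambda\downarrow\lambda_-$ and argue in the same way, using $\Lambda'(\lambda)\to-\infty$.

This proves (b).

Finally, $\Lambda$ and its domain depend on $\lambda$ only through $\lambda(1+\lambda)$, which is invariant under $\lambda\mapsto-1-\lambda$. By (1), $I(x)+x/2$ is an even function of $x$. These two facts are (c). ∎

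## 4. Remarks

**Where normality is used.** First, it makes the tilted drift explicit. The eigenvalues of $A_\lambda$ are $-r_k(\lambda)+i(1+2\lambda)\beta_k$. As $\lambda$ varies, they move on circles centred at the origin, and $\lambda_\pm$ are the values at which one of them first reaches the imaginary axis.

Second, normality makes the same matrix $R_\lambda$ govern both the symmetric part of the drift and the stationary density. This is why the same function $h$ appears at both ends of the path in (5).

**Rate of convergence.** Integrate (5) with $\nu=0$ and apply Jensen's inequality in place of Cauchy–Schwarz. Together with (7), this gives, for $\lambda\in J$ and $t>0$,
$$0\le t\bigl(\Lambda(\lambda)-\Lambda_t(\lambda)\bigr)\le\int\rho_\lambda\log\frac{\rho_\lambda}{\rho_0}\,dy=\frac12\sum_{k=1}^d\Bigl(\frac{|\alpha_k|}{r_k(\lambda)}-1-\log\frac{|\alpha_k|}{r_k(\lambda)}\Bigr).$$

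**Related finite-time bounds.** Inequalities of the same type as (d) are known for time averages of functions of a Markov process [13]. Concentration inequalities for currents of diffusions are given in [14]. In (d), the exponent is the exact rate function at every $t$.
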